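\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newtheoremstyle{restated}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }%
  {\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{restated}
\newtheorem{replemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\can}{2^{\mathbb{N}}}
\newcommand{\seq}{2^{<\mathbb{N}}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Few operators from finite unions of branches]{A Banach space with few
operators, induced by finite unions of branches of the Cantor tree}
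\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E05, 46E15, 47L10 (primary); 46B26, 54D80}
\keywords{Banach space of continuous functions, almost disjoint family,
$\Psi$-space, Cantor tree, Bernstein set, few operators.}

\begin{abstract}
Koszmider and Laustsen proved in \textsf{ZFC} that there is an uncountable
almost disjoint family $\A$ for which each operator on the associated Banach
space $C_0(K_\A)$ differs from a multiple of the identity by an operator
factoring through $c_0$. We give a short, self-contained proof of this theorem.

The members of our family are finite unions of branches of the Cantor tree.
They are selected in the same way as the points of a Bernstein set, without
reference to operators. The argument uses closed sets only. It requires neither
compact matrices and gliding humps, nor the theorem of van Engelen, Kunen and
Miller on analytic subsets of the plane.
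\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $D$ be a countably infinite set, for instance $\N=\{0,1,2,\ldots\}$. By an
\emph{almost disjoint family} on $D$ we mean a collection of infinite subsets
of $D$, any two of which have finite intersection. Each such family gives rise
to a Banach space.

\begin{definition}
For an almost disjoint family $\A$ on $D$, let $\X_\A$ be the closed linear
span in $\ell_\infty(D)$ of $c_0(D)$ and the characteristic functions $1_A$,
$A\in\A$.
\end{definition}

These spaces go back to Johnson and Lindenstrauss~\cite{JL}. One can identify
$\X_\A$ with $C_0(K_\A)$, where $K_\A$ is the $\Psi$-space of $\A$; its
definition is recalled in Subsection~\ref{psi}, and~\cite{HH} surveys its
topology. Marciszewski~\cite{Ma} used an almost disjoint family to obtain a
space of continuous functions which is not even weakly homeomorphic to its
square. Koszmider~\cite{Ko} proved the following theorem under the continuum
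hypothesis or Martin's axiom, and Koszmider and Laustsen
\cite[Theorem~2]{KL} proved it in \textsf{ZFC}.

\begin{theorem}[Koszmider and Laustsen]\label{main}
For some uncountable almost disjoint family $\A$ on $\N$, the following holds
over both the real and the complex scalars. If $T$ is a bounded linear operator
on $C_0(K_\A)$, then there is a scalar $\lambda$ such that $T-\lambda\Id$
factors through $c_0$.
\end{theorem}

For such a family, any decomposition of $C_0(K_\A)$ into two
infinite-dimensional summands has one summand isomorphic to $c_0$ and the other
to the whole space~\cite{Ko}. Moreover, the algebra of operators on $C_0(K_\A)$
has exactly four closed ideals~\cite{KK}, and all homomorphisms from it into
Banach algebras are continuous~\cite{KL}.

Our purpose is to give a simpler proof of Theorem~\ref{main}. The only earlier
\textsf{ZFC} proof known to us is that of~\cite{KL}. It develops Mr\'owka's
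technique~\cite{Mr} of gluing together members of a Borel almost disjoint
family. Operators are represented by matrices, and an unwanted matrix $M$ is
ruled out by placing in the family sets $B$ such that $M1_B$ diverges along
$B$. Each $B$ is found inside the union of two members of the Borel family.
This takes a theory of compact matrices, gliding hump arguments, and a
dichotomy for Borel subsets of the square derived from a theorem of
van Engelen, Kunen and Miller~\cite{EKM}.

We retain the gluing, the matrices and the divergence test. The new point is to
glue \emph{any finite number} of whole branches of the Cantor tree. A finite
union of members of the family is then of the same kind as a single member, and
divergence along two branches at a given rate is a closed condition. So if the
family meets all sufficiently large closed sets, the convergence of $T1_B$
along $B$, which is automatic for members $B$, passes to finite unions of
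members outside a countable subfamily. Comparing unions of two and of three
members then gives the theorem.

\subsection*{Organization}
Section~\ref{outline} describes the family and derives Theorem~\ref{main} from
three lemmas. One of them is a standard fact about $C_0(K_\A)$, proved in
Section~\ref{operators} together with the matrix representation. The other two
are proved in Section~\ref{closed}. Section~\ref{context} relates the argument
to earlier work.

\subsection*{Notation and terminology}
The scalars may be real or complex, operators are bounded and linear, and
$\X\sim\Y$ means that $\X$ and $\Y$ are isomorphic. Finite sets count as
countable, and $\cc$ is the cardinality of the continuum. The Cantor set $\can$
carries the product topology. The Cantor tree $\seq$ is the set of finite
sequences of zeros and ones, and $p|k\in\seq$ consists of the first $k$ terms
of $p\in\can$.

Beyond elementary topology and set theory, the only result used without proof
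is the Riesz representation theorem \cite[Theorem~6.19]{Ru}: if $K$ is a
locally compact Hausdorff space, then every bounded linear functional on
$C_0(K)$ is given by integration against a scalar-valued Borel measure of
finite variation.

\section{Outline of the proof of Theorem~\ref{main}}\label{outline}

\subsection{The space $K_\A$ and its continuous functions}\label{psi}
In this subsection $\A$ is any almost disjoint family on a countably infinite
set $D$.

\begin{definition}
The space $K_\A$ is obtained by adding to $D$ a new point $y_A$ for each
$A\in\A$. The points of $D$ are isolated, and a basic neighbourhood of $y_A$
consists of $y_A$ and a cofinite subset of $A$. For $A\in\A$, finite
$\HH\subseteq\A$ and $f\in C_0(K_\A)$, we put
\[
U(A)=A\cup\{y_A\},\qquad U(\HH)=\bigcup_{B\in\HH}U(B),\qquad
s(f)=\{B\in\A: f(y_B)\neq0\}.
\]
\end{definition}

Thus $K_\A$ is a locally compact Hausdorff space in which $D$ is dense, the set
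$\{y_A:A\in\A\}$ is closed and discrete, and each $U(\HH)$ is compact and open.
Any sequence of distinct points of $A\in\A$ converges to $y_A$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item If $f\in C_0(K_\A)$, then $(f(y_A))_{A\in\A}\in c_0(\A)$. In particular,
$s(f)$ is countable.
\item The functions $1_{\{t\}}$ for $t\in D$ and $1_{U(A)}$ for $A\in\A$ span a
dense subspace of $C_0(K_\A)$. The closed span of the functions $1_{\{t\}}$
alone is $\{f: s(f)=\emptyset\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in C_0(K_\A)$ and $\varepsilon>0$. The points $y_A$ with
$|f(y_A)|\geq\varepsilon$ form a compact discrete set, so
$\HH=\{A\in\A:|f(y_A)|\geq\varepsilon\}$ is finite. This proves~(1). Put
$g=f-\sum_{A\in\HH}f(y_A)1_{U(A)}$. The compact set on which
$|g|\geq\varepsilon$ is contained in $D$, so it is finite too. Hence $g$ is
within $\varepsilon$ of the span of the functions $1_{\{t\}}$. Since $g=f$ when
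$s(f)=\emptyset$, both parts of~(2) follow.
\end{proof}

In particular, restriction to $D$ maps $C_0(K_\A)$ isometrically onto $\X_\A$.

\subsection{Constructing the family}\label{construction}
A bijection between $\N$ and $\seq$ transfers almost disjoint families and their
spaces, so it suffices to construct our family on $D=\seq$.

By a \emph{tuple} we mean an element $\bar p=(p_1,\ldots,p_n)$ of $(\can)^n$
for some $n\geq1$; repeated entries are allowed. It determines a finite union
of branches,
\[
A(\bar p)=\{p_i|k : 1\leq i\leq n,\ k\in\N\}\subseteq D.
\]
Two tuples $\bar p$ and $\bar q$ are \emph{disjoint} if no entry of $\bar p$
equals any entry of $\bar q$. In that case $A(\bar p)\cap A(\bar q)$ is finite.

\begin{definition}
A set $W\subseteq(\can)^n$ is \emph{wide} if it contains uncountably many
pairwise disjoint tuples. A \emph{Bernstein family} is a set $\PP$ of pairwise
disjoint tuples, of varying lengths, such that $\PP\cap W$ is uncountable for
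every $n\geq1$ and every closed wide set $W\subseteq(\can)^n$. We then write
\[
\A_\PP=\{A(\bar p):\bar p\in\PP\}.
\]
\end{definition}

The map $\bar p\mapsto A(\bar p)$ is injective on $\PP$, and $\PP$ is
uncountable because $\can$ is wide. Thus $\A_\PP$ is an uncountable almost
disjoint family on $D$. We shall show that it satisfies Theorem~\ref{main},
using three lemmas which are numbered according to the place of their proofs.

\begin{replemma}[\ref{c0}]
If $\CC$ is a countable subfamily of an almost disjoint family $\A$, then the
closed subspace $\Y_\CC=\{f\in C_0(K_\A): s(f)\subseteq\CC\}$ is isomorphic to
$c_0$.
\end{replemma}

\begin{replemma}[\ref{bernstein}]
A Bernstein family exists.
\end{replemma}

\begin{replemma}[\ref{unions}]
Let $\A=\A_\PP$ for a Bernstein family $\PP$, and let $T$ be an operator on
$C_0(K_\A)$. There is a countable $\CC\subseteq\A$ such that $T1_{U(\HH)}$ is
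constant on $\{y_A:A\in\HH\}$ for every finite $\HH\subseteq\A\setminus\CC$.
\end{replemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{bernstein} we can fix a Bernstein family $\PP$. Let $\A=\A_\PP$,
let $T$ be an operator on $C_0(K_\A)$, and take $\CC$ from Lemma~\ref{unions}.
By Lemma~\ref{basic}(1) we may enlarge $\CC$, keeping it countable, so that
$s(T1_{\{t\}})\subseteq\CC$ for all $t\in D$. Put $\B=\A\setminus\CC$ and
\[
\tau(A,B)=(T1_{U(B)})(y_A)\qquad(A,B\in\B).
\]
If $\HH\subseteq\B$ is finite, then $1_{U(\HH)}-\sum_{B\in\HH}1_{U(B)}$ is
supported on a finite subset of $D$, so its image under $T$ vanishes at $y_A$
for every $A\in\B$. Lemma~\ref{unions} therefore says that
\begin{equation}\label{rowsums}
\sum_{B\in\HH}\tau(A,B)\quad\text{has the same value for all }A\in\HH.
\end{equation}

Let $A,B\in\B$ be distinct. As $s(T1_{U(B)})$ is countable and $\B$ is not,
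there is $A'\in\B\setminus\{A,B\}$ with $\tau(A',B)=0$. Applying
\eqref{rowsums} to $\{A,A'\}$ and to $\{A,A',B\}$, we get
\begin{align*}
\tau(A,A)+\tau(A,A')&=\tau(A',A)+\tau(A',A'),\\
\tau(A,A)+\tau(A,A')+\tau(A,B)&=\tau(A',A)+\tau(A',A')+\tau(A',B).
\end{align*}
Subtraction gives $\tau(A,B)=0$. So $\tau$ vanishes off the diagonal, and now
\eqref{rowsums} for two-element sets shows that $\tau$ has a constant value
$\lambda$ on the diagonal.

Let $S=T-\lambda\Id$. We have $s(S1_{\{t\}})\subseteq\CC$ for $t\in D$, and we
have just shown that $s(S1_{U(B)})\subseteq\CC$ for $B\in\B$. The family
\[
\CC'=\CC\cup\bigcup_{B\in\CC}s(S1_{U(B)})
\]
is countable, and by Lemma~\ref{basic}(2) the range of $S$ lies in
$\Y_{\CC'}$. Since $\Y_{\CC'}\sim c_0$ by Lemma~\ref{c0}, the operator $S$
factors through $c_0$.
\end{proof}

\section{Copies of $c_0$ and matrices of operators}\label{operators}
\noindent
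Here $\A$ is again any almost disjoint family on a countably infinite set $D$.
Both lemmas of this section are known: see \cite{JL} and~\cite{Ko} for the
first, and \cite[Section~3]{KL} for the second. We include their short proofs.

\begin{lemma}\label{c0}
If $\CC$ is a countable subfamily of an almost disjoint family $\A$, then the
closed subspace $\Y_\CC=\{f\in C_0(K_\A): s(f)\subseteq\CC\}$ is isomorphic to
$c_0$.
\end{lemma}

\begin{proof}
List $\CC$ without repetitions as a finite or infinite sequence $(A_i)$. The
sets $V_i=U(A_i)\setminus\bigcup_{j<i}U(A_j)$ are compact, open and pairwise
disjoint, and $V_i\setminus D=\{y_{A_i}\}$. By Lemma~\ref{basic}(1), the series
\[
Qf=\sum_i f(y_{A_i})1_{V_i}
\]
converges uniformly. It defines a bounded projection $Q$ on $\Y_\CC$ whose
range is isometric to $c_0(\CC)$. The kernel of $Q$ is $\{f:s(f)=\emptyset\}$,
which is isometric to $c_0(D)$ by Lemma~\ref{basic}(2). Hence
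$\Y_\CC\sim c_0(\CC)\oplus c_0(D)\sim c_0$.
\end{proof}

\begin{lemma}\label{matrix}
Let $T$ be an operator on $C_0(K_\A)$. There are a scalar matrix
$(m_{t,u})_{t,u\in D}$ with absolutely summable rows and a countable
$\E\subseteq\A$ such that
\[
(T1_{U(\HH)})(t)=\sum_{u\in\bigcup\HH}m_{t,u}
\]
for every $t\in D$ and every finite $\HH\subseteq\A\setminus\E$.
\end{lemma}

\begin{proof}
For $t\in D$, let $\mu_t$ be a measure of finite variation representing the
functional $f\mapsto(Tf)(t)$. Then $\sum_{x\in K_\A}|\mu_t(\{x\})|<\infty$. So
the matrix given by $m_{t,u}=\mu_t(\{u\})$ has absolutely summable rows, and
\[
\E=\{A\in\A:\mu_t(\{y_A\})\neq0\text{ for some }t\in D\}
\]
is countable. Since $U(\HH)$ is countable,
$(T1_{U(\HH)})(t)=\sum_{x\in U(\HH)}\mu_t(\{x\})$. The points $y_A$ contribute
nothing to this sum when $\HH\cap\E=\emptyset$.
\end{proof}

\section{Closed sets of tuples and Bernstein families}\label{closed}
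\noindent
We return to $D=\seq$ and the terminology of Subsection~\ref{construction}. The
first lemma is the usual Cantor scheme argument, carried out for tuples.

\begin{lemma}\label{perfect}
Every closed wide set $W\subseteq(\can)^n$ contains $\cc$ pairwise disjoint
tuples.
\end{lemma}

\begin{proof}
Fix an uncountable set $Y\subseteq W$ of pairwise disjoint tuples. Call a
clopen set $V\subseteq\can$ \emph{large} if $Y\cap V^n$ is uncountable, and
\emph{small} otherwise. There are only countably many clopen sets, so
\[
Y_0=\bigcup\{Y\cap V^n: V\text{ is small}\}
\]
is countable. Given a large set $V$, we can therefore pick distinct tuples
$\bar p,\bar q\in(Y\setminus Y_0)\cap V^n$. As they are disjoint, there are
disjoint clopen sets $V_0,V_1\subseteq V$ with $\bar p\in V_0^n$ and
$\bar q\in V_1^n$. Both sets are large, because $\bar p,\bar q\notin Y_0$.

Starting from $V_\emptyset=\can$ and repeating this step, we obtain large sets
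$V_\sigma$ for $\sigma\in\seq$ such that $V_{\sigma0}$ and $V_{\sigma1}$ are
disjoint subsets of $V_\sigma$. For each $z\in\can$, the sets
$W\cap V_{z|k}^n$, $k\in\N$, are nonempty, compact and decreasing, so they have
a common element $\bar p_z$. If $z\neq z'$, then
$V_{z|k}\cap V_{z'|k}=\emptyset$ for some $k$, and so $\bar p_z$ and
$\bar p_{z'}$ are disjoint.
\end{proof}

\begin{lemma}\label{bernstein}
A Bernstein family exists.
\end{lemma}

\begin{proof}
Each space $(\can)^n$ has a countable base, so altogether there are at most
$\cc$ closed wide sets. List them as $(W_\xi)_{\xi<\cc}$, with each set
occurring $\cc$ times. By recursion on $\xi<\cc$, choose $\bar p_\xi\in W_\xi$
disjoint from $\bar p_\eta$ for all $\eta<\xi$. This is possible: the earlier
tuples have fewer than $\cc$ entries in total, and each of these entries occurs
in at most one of the $\cc$ pairwise disjoint tuples which Lemma~\ref{perfect}
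provides in $W_\xi$. Then $\PP=\{\bar p_\xi:\xi<\cc\}$ has $\cc$ elements in
each closed wide set.
\end{proof}

\begin{lemma}\label{unions}
Let $\A=\A_\PP$ for a Bernstein family $\PP$, and let $T$ be an operator on
$C_0(K_\A)$. There is a countable $\CC\subseteq\A$ such that $T1_{U(\HH)}$ is
constant on $\{y_A:A\in\HH\}$ for every finite $\HH\subseteq\A\setminus\CC$.
\end{lemma}

\begin{proof}
Take $(m_{t,u})$ and $\E$ from Lemma~\ref{matrix}. For an arbitrary tuple
$\bar p$, define
\[
h_{\bar p}(t)=\sum_{u\in D}m_{t,u}1_{A(\bar p)}(u)\qquad(t\in D),
\]
and for integers $n\geq2$ and $j\geq1$ let
\[
W_{n,j}=\bigl\{\bar p\in(\can)^n:
|h_{\bar p}(p_1|k)-h_{\bar p}(p_2|k)|\geq1/j\text{ for all }k\geq j\bigr\}.
\]

\emph{Each $W_{n,j}$ is closed.} For fixed $t$, the series defining
$h_{\bar p}(t)$ converges uniformly in $\bar p\in(\can)^n$, and its terms are
locally constant functions of $\bar p$. So $h_{\bar p}(t)$ is continuous in
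$\bar p$. For fixed $k$, the nodes $p_1|k$ and $p_2|k$ are also locally
constant functions of $\bar p$. Hence each of the inequalities above defines a
closed set.

\emph{No $W_{n,j}$ is wide.} Suppose that $\bar p\in\PP$ has length $n$ and
that $A=A(\bar p)\notin\E$. By Lemma~\ref{matrix}, $h_{\bar p}$ agrees on $D$
with the continuous function $T1_{U(A)}$. Both $(p_1|k)_k$ and $(p_2|k)_k$
converge to $y_A$, so $\bar p\notin W_{n,j}$. Thus $\PP\cap W_{n,j}$ is
countable. As $\PP$ is a Bernstein family, the closed set $W_{n,j}$ cannot be
wide.

Now call a finite set $\HH\subseteq\A\setminus\E$ \emph{bad} if the function
$f=T1_{U(\HH)}$ satisfies $f(y_A)\neq f(y_B)$ for some $A,B\in\HH$. Given such
$\HH$, $A$ and $B$, concatenate the tuples in $\PP$ which define the members of
$\HH$. Reorder the result so that its first entry comes from the tuple of $A$
and its second from the tuple of $B$, and call it $\bar q=\bar q(\HH)$. Then
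$A(\bar q)=\bigcup\HH$, so $h_{\bar q}$ agrees with $f$ on $D$ by
Lemma~\ref{matrix}. Consequently
\[
\lim_{k\to\infty}|h_{\bar q}(q_1|k)-h_{\bar q}(q_2|k)|=|f(y_A)-f(y_B)|>0,
\]
and $\bar q(\HH)$ belongs to some $W_{n,j}$.

Disjoint bad sets give disjoint tuples, and none of the countably many sets
$W_{n,j}$ is wide. Hence every collection of pairwise disjoint bad sets is
countable. Take a maximal such collection, and let $\CC$ be its union together
with $\E$. By maximality, no finite subset of $\A\setminus\CC$ is bad.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Context and an open question}\label{context}

\subsection{Sources of the argument}
The recursion in Lemma~\ref{bernstein} is Bernstein's~\cite{Be}, with tuples in
place of points. Diagonalizations over uncountable sets of disjoint tuples of
reals are familiar from Todor\v{c}evi\'c's work on entangled sets~\cite{To}.
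Lemma~\ref{perfect} is an easy instance of Mycielski's method~\cite{My} for
finding perfect independent sets. For $n=2$ it is the closed case of the
dichotomy for Borel sets in \cite[Section~5]{KL}. The last paragraph of the
proof of Theorem~\ref{main} follows the end of the Reduction Lemma
of~\cite{KL}.

There is also a parallel with the scattered spaces built under Ostaszewski's
principle $\clubsuit$ by Koszmider and Zieli\'nski~\cite{KZ} and by
Candido~\cite{Ca}. There, too, operators are controlled by prescribing how
uncountable families of disjoint tuples accumulate; this is called the
collapsing property in~\cite{Ca}. In the present proof the accumulation takes
place in powers of the Cantor set, where no additional axiom is needed.

\subsection{Why closed sets suffice}
In~\cite{KL} a dichotomy is established for every matrix, whether or not it
represents an operator on the final space. We examine only matrices of actual
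operators, and only on finite unions of members of $\A$. The limits along the
individual branches then exist in advance. Divergence just means that two of
them differ, and this is captured by the closed sets $W_{n,j}$. So there is no
need to pass to subsets of branches, which is the step that calls for compact
matrices in~\cite{KL}. In exchange, the lengths of the tuples in $\PP$ are
unbounded, since the proof of Lemma~\ref{unions} compares a concatenation of
members of $\PP$ with single members of the same length.

\subsection{Maximal families}
Like the family of~\cite{KL}, the family $\A_\PP$ is not maximal: an infinite
antichain of $\seq$ has finite intersection with every $A(\bar p)$. Koszmider
and Laustsen ask whether a maximal almost disjoint family satisfying
Theorem~\ref{main} exists in \textsf{ZFC}. Our argument does not answer this
question.

\end{document}
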